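\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cD}{\mathcal{D}}
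\newcommand{\Sc}{\bar{\mathcal{S}}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\Nst}{N_{\mathrm{st}}}

\begin{document}
\title{The Optimal Number of Workers in Secure Coded Multi-Party Computation for Massive Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the secure multi-party computation (MPC) problem posed by Akbari Nodehi and Maddah-Ali. Several sources give a cluster of workers shares of massive private matrices, each share having $1/k$ of the size of an input. A master must learn a polynomial function of the inputs and nothing more, and any $t-1$ workers must learn nothing. The original scheme uses $\min\{2k^2+2t-3,\,k^2+kt+t-2\}$ workers, and later techniques give $\max\{k+t-1,\,2t-1\}$. We determine the minimum for every function and every finite field: computing needs exactly as many workers as securely storing the relevant part of the inputs. If a share can take at least $k+t-1$ values, the minimum is given by an explicit formula and is at most $k+t-1$, with equality for a matrix product. In particular, no honest majority is needed. For matrix polynomials we give an efficient scheme with $k+t-1$ workers. The memory of each worker stays proportional to the share size throughout, and the master may collude with $\min\{k,t\}-1$ workers. When $t>k$, the master multiplies matrices while decoding. We prove that in this range $k+t-1$ workers permit neither linear decoding nor a larger coalition with the master.
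\end{abstract}

\section{Introduction}

When a data set is too large for one machine and too sensitive to disclose, the servers that process it can be given only pieces that are both small and individually meaningless. Classical secure multi-party computation (MPC) addresses the second requirement. The BGW scheme~\cite{BGW}, built on Shamir sharing~\cite{Shamir}, evaluates any polynomial on $2t-1$ workers while hiding the inputs from any $t-1$ of them. Each of its shares, however, is as large as the input.

Akbari Nodehi and Maddah-Ali~\cite{NM} added the first requirement by limiting each share to a $1/k$ fraction of the input. They asked for the least number $N^\star_{\bG}(t,k)$ of workers that can compute a polynomial $\bG$, and proved that for large fields
\begin{equation}\label{eq:old}
N^\star_{\bG}(t,k)\le \min\{2k^2+2t-3,\;k^2+kt+t-2\}.
\end{equation}
Later schemes removed the quadratic dependence on $k$. To our knowledge, all of them still need at least $2t-1$ workers, that is, an honest majority.

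\begin{example}[Correlating two private data sets]
Two hospitals hold matrices $\bA$ and $\bB$ that describe the same patients, and a research center wants $\bA^\top\bB$. Suppose that a server accepts $1/16$ of each matrix and that $199$ servers may collude. Storing the matrices securely takes $215$ servers. The bound~\eqref{eq:old} asks for $909$, and an honest majority asks for $399$. We will see that the $215$ servers that store the data can also carry out the computation.
\end{example}

In this paper we find $N^\star_{\bG}(t,k)$ exactly. The reason that an honest majority can be avoided is that the model protects the data from two different observers. A coalition of workers never sees the final messages, so it may learn the random keys that mask them. The master sees the final messages, but not the keys. Keys can therefore be shared with polynomials of lower degree than the data, and a key can be multiplied by a data matrix even when two data matrices cannot be multiplied. Such products suffice to encode any polynomial. We also show that this can be done within the storage limit at every step, and we determine how far the master can be relieved, or allowed to collude, at the optimal number of workers.

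Section~\ref{sec:setting} defines the problem and Section~\ref{sec:prelim} recalls randomized encodings. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:example}. Sections~\ref{sec:sharing}--\ref{sec:algorithm} develop the sharing, the procedures and the algorithm, and Section~\ref{sec:extension} reduces the memory further. The remaining proofs are in the appendices.

\emph{Notation:} Matrices are written in boldface, $\bA^\top$ is the transpose of $\bA$, and $[n]=\{1,\dots,n\}$. For a set $\cS$ of workers, $\Sc$ is the set of the other workers. The field $\F$ has $q$ elements. Throughout,
\[
T=t-1,\qquad Q=q^{m^2/k},
\]
so $T$ is the largest size of a coalition of workers and $Q$ is the number of possible values of a share of an $m\times m$ input.

\subsection{Earlier and Concurrent Results}

One line of work keeps the outer-product partition of~\cite{NM} and improves the exponents of the sharing polynomials; see~\cite{GASP} and, most recently,~\cite{BDT}. There each worker returns a single block product. For linear schemes of this kind with $t\ge2$, at least $k^2+2k$ workers are necessary~\cite{FT}. That converse does not apply to the model of~\cite{NM}, where the workers interact. Other block partitions in the multi-party setting are studied in~\cite{ZYT,AGE}.

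The closest work is that of Mital, Ling and G\"und\"uz~\cite{MLG}. They compute arbitrary matrix polynomials in the same model with $k+2t-2$ workers, and they give a procedure for changing the parameters of a sharing. Uploading shares of size $1/k$ and converting them to larger shares before multiplying leads to $\max\{k+t-1,2t-1\}$ workers. We regard this count as known, and it is the benchmark for this paper. They also reach $k+t-1$ for one product when the master owns the data and knows the masks, which is not the case here. The count $k+t-1$ is the usual lower bound for ramp secret sharing~\cite{BM}; see~\cite{Kakar} for its form as a bound on the upload cost.

Our tools are classical. They are ramp and packed sharing~\cite{BM,FY}, the resharing step of~\cite{BGW}, private simultaneous messages~\cite{FKN,IK97}, and the randomized encoding of Ishai and Kushilevitz~\cite{IK02} in its version for rings~\cite{CFIK}. Our product rule is a version, with two different thresholds, of the inner-product codes in~\cite{MLG,LMV}. The condition $N>T+u$ that appears below corresponds to the condition of Hirt and Maurer~\cite{HM} that no two admissible coalitions cover all parties. The converses use the cut-and-paste method of~\cite{BGW,CK}. Our contribution is the exact solution of the problem of~\cite{NM}, its realization with bounded memory, and the matching limits on the role of the master.

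\section{Problem Setting}\label{sec:setting}

We use the model of~\cite{NM}. There are $\Gamma$ sources, $N\ge t$ workers and one master, and all links are secure. Source $\gamma$ holds $\bX^{[\gamma]}\in\F^{m\times m}$, where $k\mid m$. The master wants $\bY=\bG(\bX)\in\F^{m\times m}$, where $\bX=(\bX^{[1]},\dots,\bX^{[\Gamma]})$. All nodes follow the protocol, and their private random coins are independent and take finitely many values. A scheme has three phases.
\begin{enumerate}
\item \emph{Sharing}: Each source sends each worker a share in $\F^{m\times m/k}$, computed from its own input and coins.
\item \emph{Computation and communication}: The workers exchange messages over finitely many rounds.
\item \emph{Reconstruction}: Worker $n$ sends a message $\bO_n$ to the master. We write $\bO=(\bO_1,\dots,\bO_N)$.
\end{enumerate}
Let $\view_\cS$ consist of the shares, the coins and the received messages of the workers in $\cS$. The following constraints must hold for every distribution of $\bX$.
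\begin{enumerate}
\item \emph{Correctness}: $H(\bY\mid\bO)=0$.
\item \emph{Privacy at the workers}: $I(\bX;\view_\cS)=0$ whenever $|\cS|\le T$.
\item \emph{Privacy at the master}: $I(\bX;\bO\mid\bY)=0$.
\end{enumerate}
Equivalently, a fixed decoder always returns $\bG(\bX)$, the law of $\view_\cS$ is the same for all values of the inputs, and the law of $\bO$ depends on the inputs only through $\bY$. The coins are not listed in the privacy condition of~\cite{NM}. Including them does not affect Theorem~\ref{thm:exact}, whose converse uses only the privacy of the shares.

Over a finite field every function is a polynomial in the entries of its arguments, so we allow $\bG$ to be any function. The functions evaluated in~\cite{NM} are the \emph{matrix polynomials}
\begin{equation}\label{eq:poly}
\bG(\bX)=\sum_{\nu=1}^{v}c_\nu\,\bZ_{\nu,1}\bZ_{\nu,2}\cdots\bZ_{\nu,d_\nu},\qquad c_\nu\in\F,\quad 1\le d_\nu\le d,
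\end{equation}
where each factor is an input or its transpose. A constant term can be added by the master.

\begin{definition}
$N^\star_{\bG}(t,k)$ is the least $N$ for which a scheme meeting the three constraints exists.
\end{definition}

\begin{definition}
Two values of $\bX^{[\gamma]}$ are \emph{equivalent} if they give the same result for every choice of the other inputs. Let $\kappa_\gamma$ be the number of equivalence classes, and put $\kappa(\bG)=\max_\gamma\kappa_\gamma$. Note that $\kappa(\bG)\le q^{m^2}=Q^k$.
\end{definition}

\begin{definition}
A \emph{storage code} for $\kappa$ secrets is a randomized map from $[\kappa]$ to $N$ shares, each in an alphabet of size $Q$, such that all $N$ shares determine the secret and the law of any $T$ shares does not depend on it. The least such $N$ is denoted by $\Nst(t,Q,\kappa)$.
\end{definition}

This number is finite, because one can write the secret in base $Q$ and split each digit additively among $t$ workers of its own. We also consider the following properties, which~\cite{NM} does not require.

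\begin{definition}
Let $0\le u\le T$. A scheme is \emph{$u$-private} if, in addition to the three constraints, $I(\bX;\bO,\view_\cS\mid\bY)=0$ whenever $|\cS|\le u$. It has \emph{additive reconstruction} if $\bY=\sum_n\lambda_n(\bO_n)$ for some fixed maps $\lambda_n$; this includes every linear decoder. It has \emph{linear sharing} if the shares of each source are a linear function of its input and of a uniformly random vector.
\end{definition}

\section{Preliminaries: Randomized Encoding}\label{sec:prelim}

We recall the encoding of~\cite{IK02,CFIK} in the form that we need, and include its proof. It works for square matrices of any order, including scalars.

Consider one monomial $\bZ_1\cdots\bZ_\delta$. Draw independent uniform matrices $\bU_{ij}$ for $1\le i<j\le\delta$ and $\bV_j$ for $2\le j\le\delta$. We call them \emph{keys}. Put $\bU_{ii}=\bI$ and $\bV_1=\mathbf 0$, and define
\begin{align}
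\bC_{ij}&=\bU_{ij}\bZ_j-\bU_{i,j+1}, && 1\le i\le j<\delta,\label{eq:C}\\
\bD_i&=\bU_{i\delta}\bZ_\delta+\bV_i-\sum_{j=i}^{\delta-1}\bC_{ij}\bV_{j+1}, && 1\le i\le\delta.\label{eq:D}
\end{align}
For a sum of the form~\eqref{eq:poly}, do this for each monomial $\nu$ with independent keys. The \emph{encoding} $\cE$ consists of all the $\bC_{\nu,ij}$, all the $\bD_{\nu,i}$ with $i\ge2$, and the single matrix $\bD=\sum_\nu c_\nu\bD_{\nu,1}$. Every product in~\eqref{eq:C} and~\eqref{eq:D} has a key or $\bI$ as a factor. For fixed keys, $\cE$ is an affine function of the $\bZ_{\nu,j}$.

\begin{lemma}\label{lem:enc}
The value $\bY$ of the sum is a function of $\cE$, and the law of $\cE$ depends on the $\bZ_{\nu,j}$ only through $\bY$.
\end{lemma}
\begin{proof}
For one monomial, put $\bP_i=\bZ_i\cdots\bZ_\delta$ and $\bE_i=\bP_i+\bV_i$. Since $\bC_{ij}\bP_{j+1}=\bU_{ij}\bP_j-\bU_{i,j+1}\bP_{j+1}$, we have $\sum_{j=i}^{\delta-1}\bC_{ij}\bP_{j+1}=\bP_i-\bU_{i\delta}\bZ_\delta$. Hence
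\begin{equation}\label{eq:rec}
\bE_i=\bD_i+\sum_{j=i}^{\delta-1}\bC_{ij}\bE_{j+1},\qquad 1\le i\le\delta .
\end{equation}
Given the $\bC_{ij}$, this is a bijection between $(\bD_2,\dots,\bD_\delta)$ and $(\bE_2,\dots,\bE_\delta)$. As $\bE_1$ is the monomial itself,
\begin{equation}\label{eq:dec}
\bY=\bD+\sum_\nu c_\nu\sum_{j=1}^{d_\nu-1}\bC_{\nu,1j}\bE_{\nu,j+1}.
\end{equation}
This proves the first claim.

Now fix the $\bZ_j$. The map from the keys to $((\bC_{ij}),\bE_2,\dots,\bE_\delta)$ is a bijection, with inverse given by $\bU_{i,j+1}=\bU_{ij}\bZ_j-\bC_{ij}$ and $\bV_i=\bE_i-\bP_i$. So the matrices of $\cE$ other than $\bD$ are independent and uniform. By~\eqref{eq:dec}, they and $\bY$ determine $\bD$.
\end{proof}

\section{Main Results}\label{sec:main}

Our first result is the exact value of $N^\star_{\bG}(t,k)$.

\begin{theorem}\label{thm:exact}
For every finite field, all $t,k,m\in\mathbb N$ with $k\mid m$, and every nonconstant $\bG$,
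\[
N^\star_{\bG}(t,k)=\Nst\bigl(t,Q,\kappa(\bG)\bigr).
\]
If $q^{m^2/k}\ge k+t-1$, then
\[
N^\star_{\bG}(t,k)=t-1+\bigl\lceil\log_Q\kappa(\bG)\bigr\rceil\;\le\;k+t-1 .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

\begin{remark}
For $\bG=\bA^\top\bB$ we have $\kappa_1=\kappa_2=Q^k$, as one sees by setting the other input to $\bI$. The optimum is then $k+t-1$. The same holds for every monomial in which some input occurs exactly once. Smaller values also occur: for $\bG=\bA+\bA^\top$ and odd $q$, the optimum is $t-1+\lceil k(m+1)/(2m)\rceil$.
\end{remark}

\begin{remark}\label{rem:field}
The condition $q^{m^2/k}\ge k+t-1$ holds even over $\F_2$ once $2^m\ge k+t-1$. Some condition of this type is needed. We show in Appendix~\ref{app:exact} that if $k\ge2$ and $\kappa(\bG)=Q^k$, then $k+t-1$ workers can suffice only if $Q\ge t$.
\end{remark}

Table~\ref{tab} compares Theorem~\ref{thm:exact} with earlier results. It improves the benchmark whenever $t>k$, by a factor that tends to two as $t/k$ grows.

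\begin{table}[ht]
\caption{Number of workers for $\bG=\bA^\top\bB$}\label{tab}
\centering
\begin{tabular}{l|l|c}
\hline\hline
Scheme & Number of workers & $k=16$, $t=200$\\\hline
Polynomial sharing~\cite{NM} & $\min\{2k^2+2t-3,\,k^2+kt+t-2\}$ & $909$\\
Fourier sharing~\cite{MLG} & $k+2t-2$ & $414$\\
The same, with conversion of shares & $\max\{k+t-1,\,2t-1\}$ & $399$\\
Theorem~\ref{thm:exact} (optimal) & $k+t-1$ & $215$\\\hline
\end{tabular}
\end{table}

The model limits only the size of the initial shares, and the general scheme behind Theorem~\ref{thm:exact} may use very long messages. It also relies on the master colluding with no worker. For matrix polynomials, the next theorem removes both drawbacks.

\begin{theorem}\label{thm:scheme}
Let $\bG$ be as in~\eqref{eq:poly}, let $0\le u\le t-1$, and put
\[
N=t-1+\max\{k,u+1\},\qquad \ell=\max\{k-u,1\}.
\]
If $q\ge N$, there is a $u$-private scheme with $N$ workers whose sharing is linear and does not depend on $\bG$. Each worker holds at most
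\[
\bigl(\Gamma+d+O(1)\bigr)\frac{m^2}{k}+O(N^2)
\]
field elements at any time, and performs $O\bigl(vd^2(m^3+N^2m^2)/\ell\bigr)$ field operations. If $u=t-1$, the reconstruction is additive.
\end{theorem}

The proof occupies Sections~\ref{sec:sharing}--\ref{sec:algorithm} and Appendix~\ref{app:privacy}. In particular, $k+t-1$ workers suffice for every $u<\min\{k,t\}$. For $u<t-1$, the master evaluates~\eqref{eq:rec} and~\eqref{eq:dec}, which involve matrix products. The last theorem shows that these limitations belong to the problem.

\begin{theorem}\label{thm:converse}
Let there be two sources, with inputs $\bA$ and $\bB$.
\begin{enumerate}[(i)]
\item Suppose that a scheme for $\bA^\top\bB$ has linear sharing, or has $N=k+t-1$. If it is $u$-private, then $N\ge t+u$.
\item If such a scheme has additive reconstruction, then $N\ge 2t-1$.
\item Let $L<q$, and suppose that the master wants the list $(\bA\bB,\bA^2\bB,\dots,\bA^L\bB)$. Every scheme with additive reconstruction, whatever its sharing, has $N\ge\min\{2t-1,\;t-1+Lk/2\}$.
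\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

Together, the three theorems give the following sharp thresholds.

\begin{corollary}
Let $\bG=\bA^\top\bB$, $0\le u\le t-1$ and $q\ge\max\{k+t-1,2t-1\}$.
\begin{enumerate}[(i)]
\item A $u$-private scheme with $k+t-1$ workers exists if and only if $u<k$.
\item A scheme with $k+t-1$ workers and additive reconstruction exists if and only if $t\le k$.
\item Among schemes with linear sharing, the least number of workers is $t-1+\max\{k,u+1\}$ under $u$-privacy, and $\max\{k+t-1,2t-1\}$ under additive reconstruction.
\end{enumerate}
\end{corollary}

\section{Motivating Example}\label{sec:example}

Take $k=2$, $t=4$ and $\bY=\bA^\top\bB$. This instance is solved in~\cite{NM} with $13$ workers, and an honest majority needs $7$. We use $5$ workers and let the master collude with one of them. Let $\alpha_1,\dots,\alpha_5\in\F$ be distinct.

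\begin{enumerate}
\item \emph{Phase 1 -- Sharing:} Source 1 writes $\bA=[\bA_1\ \bA_2]$ and sends worker $n$ the value at $\alpha_n$ of
\[
\bR_0+\bR_1x+\bR_2x^2+\bA_1x^3+\bA_2x^4,
\]
where the $\bR_i$ are uniformly random. Source 2 does the same with $\bB$.

\item \emph{Phase 2 -- Computation and communication:} The workers generate shares of two uniform keys $\bU$ and $\bV$. Their goal is to obtain shares of
\[
\bC=\bA^\top-\bU,\qquad \bE=\bB+\bV,\qquad \bD=\bU\bB-\bC\bV .
\]
Consider $\bU\bB=\bU_1\bB_1+\bU_2\bB_2$, where the $\bU_j$ are column blocks and the $\bB_j$ are row blocks. The workers reshare $\bB_j$ as the leading coefficient of a random polynomial of degree $3$, and $\bU_j$ as the leading coefficient of a random polynomial of degree only $1$. The product has degree $4$. Its leading coefficient $\bU_j\bB_j$ is therefore a linear combination of the five local products, and one more resharing gives shares of it. The product $\bC\bV$ is handled in the same way.

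\item \emph{Phase 3 -- Reconstruction:} The master receives refreshed shares of $\bC$, $\bE$ and $\bD$, and computes $\bC\bE+\bD=\bA^\top\bB$.
\end{enumerate}
Three workers can recover the keys. This does no harm, since everything that depends on the inputs reaches them behind three masks. The master and one worker see $\bC$, $\bE$ and $\bD$, but one worker learns nothing about the keys.

\section{Polynomial Sharing with Two Thresholds}\label{sec:sharing}

Fix distinct public points $\alpha_1,\dots,\alpha_N\in\F$.

\begin{definition}
Let $\tau\ge0$, $b\ge1$ and $\tau+b\le N$. A \emph{$(\tau,b)$-sharing} of matrices $\bZ_1,\dots,\bZ_b$ of equal size is a polynomial
\[
\bF(x)=\sum_{i=0}^{\tau-1}\bR_ix^i+\sum_{j=1}^{b}\bZ_jx^{\tau+j-1},
\]
of which worker $n$ holds the share $\bF(\alpha_n)$. A node \emph{deals} these matrices at \emph{level} $\tau$ by drawing fresh uniform \emph{masks} $\bR_i$ and sending out the shares. For an $m\times m$ matrix $\bZ$, we write $\sh{\bZ}$ for a $(T,k)$-sharing of its $k$ column blocks.
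\end{definition}

\begin{lemma}\label{lem:share}
\begin{enumerate}[(a)]
\item In a dealing at level $\tau$, the shares of any $\tau$ or fewer workers are jointly uniform, whatever the $\bZ_j$.
\item There are public scalars $r_{j,n}$ such that $\bZ_j=\sum_nr_{j,n}\bF(\alpha_n)$ for every $(\tau,b)$-sharing.
\item Let $\tau_1+\tau_2+\ell=N$. There are public scalars $w_n$ and a public invertible $\ell\times\ell$ matrix $\bM$ with the following property. If $\bF_1$ is a $(\tau_1,\ell)$-sharing of $(\bA_i)_{i\in[\ell]}$, and $\bF_2$ is a $(\tau_2,\ell)$-sharing of the matrices $\bB'_j=\sum_h(\bM^{-1})_{jh}\bB_h$, $j\in[\ell]$, then
\[
\sum_{n=1}^Nw_n\bF_1(\alpha_n)\bF_2(\alpha_n)=\sum_{i=1}^\ell\bA_i\bB_i .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A uniform polynomial of degree less than $\tau$ has independent uniform values at any $\tau$ points, which gives (a). Part (b) is interpolation, since $\deg\bF<N$.

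For (c), put $w_n=\prod_{n'\ne n}(\alpha_n-\alpha_{n'})^{-1}$ and $\mu_e=\sum_nw_n\alpha_n^e$. For a polynomial $f$ of degree less than $N$, the sum $\sum_nw_nf(\alpha_n)$ is its coefficient of $x^{N-1}$. Thus $\mu_e=0$ for $0\le e\le N-2$, and $\mu_{N-1}=1$. Define $\bM_{ij}=\mu_{N-\ell+i+j-2}$. This entry is $0$ for $i+j\le\ell$ and $1$ for $i+j=\ell+1$, so $\bM$ is invertible. Each term of $\bF_1\bF_2$ that contains a mask has degree at most $\tau_1+\tau_2+\ell-2=N-2$, and so contributes nothing to the sum. The other terms contribute $\sum_{i,j}\bM_{ij}\bA_i\bB'_j=\sum_i\bA_i\bB_i$.
\end{proof}

\section{Procedures}\label{sec:procedures}

Let $N$, $u$ and $\ell$ be as in Theorem~\ref{thm:scheme}. Then
\[
T+k\le N,\qquad T+u+\ell=N,\qquad \ell\le k .
\]
All communication among the workers takes one form, which we call \emph{resharing}. Every worker deals a tuple of matrices, all with the same parameters, and then adds up the shares that it receives. The result is a sharing of the sum of the $N$ tuples.

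\subsection{Addition and Multiplication by a Constant}
From $\sh{\bA}$ and $\sh{\bB}$, the workers obtain $\sh{a\bA+b\bB}$ for $a,b\in\F$ by combining their shares locally.

\subsection{Generating a Key}
Each worker draws a uniform $m\times m$ matrix, its \emph{contribution}. Resharing the column blocks of the contributions at level $T$ gives $\sh{\bU}$, where the key $\bU$ is their sum.

\subsection{Changing the Format and Transposing}
Let $\bF$ be the polynomial of $\sh{\bZ}$, and let $\phi$ be a public linear map from matrices to $b$-tuples of matrices. By Lemma~\ref{lem:share}(b), $\bZ=\sum_n\bZ^{(n)}$, where
\[
\bZ^{(n)}=\bigl[r_{1,n}\bF(\alpha_n)\ \cdots\ r_{k,n}\bF(\alpha_n)\bigr]
\]
is known to worker $n$. Resharing the tuples $\phi(\bZ^{(n)})$ at level $\tau$ gives a $(\tau,b)$-sharing of $\phi(\bZ)$. In particular, the workers can obtain $\sh{\bZ^\top}$.

\subsection{Multiplication of Two Matrices}
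The inputs are $\sh{\bA}$ and $\sh{\bB}$. If $u<T$, we require one of the two factors to be a key. That factor is assigned level $u$, and the other is assigned level $T$. If $u=T$, there is no restriction and both factors are assigned level $T$.

Write $\bA\bB=\sum_{j=1}^k\bA_j\bB_j$, with column blocks $\bA_j$ and row blocks $\bB_j$. Split the $k$ terms into $\lceil k/\ell\rceil$ batches of $\ell$ terms, padding the last batch with zero blocks. The workers treat the batches one at a time.
\begin{enumerate}
\item \emph{Step 1 -- Conversion:} By two changes of format they obtain, at the assigned levels, the sharings $\bF_1$ and $\bF_2$ of Lemma~\ref{lem:share}(c) for the blocks of this batch.
\item \emph{Step 2 -- Computation and communication:} They reshare the column blocks of the $m\times m$ matrices $w_n\bF_1(\alpha_n)\bF_2(\alpha_n)$ at level $T$.
\item \emph{Step 3 -- Aggregation:} Each worker adds the resulting share to a running sum.
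\end{enumerate}
By Lemma~\ref{lem:share}(c), the running sums form $\sh{\bA\bB}$ after the last batch.

\subsection{Releasing a Matrix}
To release $\sh{\bZ}$, every worker deals the zero matrix as a $(T,k)$-sharing. Each worker adds the shares that it receives to a copy of its share of $\bZ$, and sends this sum to the master. The master recovers $\bZ$ by Lemma~\ref{lem:share}(b). The dealings of zero are used for nothing else. The message $\bO_n$ is the list of all shares released by worker $n$. Since the master never replies, these can be sent as they are produced.

\section{The Proposed Algorithm}\label{sec:algorithm}

\emph{Phase 1 -- Sharing.} Source $\gamma$ deals $\sh{\bX^{[\gamma]}}$.

\emph{Phase 2 -- Computation and communication.} Transposes of inputs are formed when they are needed.

If $u=T$, the workers evaluate the monomials one at a time with the multiplication procedure, accumulate $\sh{\bY}$, and release it.

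If $u<T$, they set $\sh{\bD}$ to zero and do the following for each term $c_\nu\bZ_1\cdots\bZ_\delta$ of~\eqref{eq:poly}. Products with $\bU_{ii}=\bI$ are skipped.
\begin{enumerate}
\item Generate the keys $\bV_2,\dots,\bV_\delta$.
\item For $i=1,\dots,\delta$:
\begin{enumerate}
\item Set $\sh{\bD_i}=\sh{\bV_i}$, where $\bV_1=\mathbf 0$.
\item For $j=i,\dots,\delta-1$: generate $\bU_{i,j+1}$, compute $\sh{\bC_{ij}}$ from~\eqref{eq:C}, release it, and subtract $\sh{\bC_{ij}\bV_{j+1}}$ from $\sh{\bD_i}$.
\item Add $\sh{\bU_{i\delta}\bZ_\delta}$ to $\sh{\bD_i}$.
\item If $i=1$, add $c_\nu\sh{\bD_1}$ to $\sh{\bD}$. Otherwise release $\sh{\bD_i}$.
\end{enumerate}
\end{enumerate}
After the last term, they release $\sh{\bD}$.

\emph{Phase 3 -- Reconstruction.} The master interpolates the released matrices. If $u=T$, it obtains $\bY$ as a linear function of $\bO$. If $u<T$, it obtains the encoding $\cE$ and applies~\eqref{eq:rec} and~\eqref{eq:dec}.

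When $u<T$, every multiplication has a key as a factor, as required. Correctness follows from Section~\ref{sec:procedures} and Lemma~\ref{lem:enc}. Privacy at the workers and $u$-privacy are proved in Appendix~\ref{app:privacy}. It remains to count resources. The public scalars depend only on the parameters and the points $\alpha_n$, and we take them as precomputed.

\subsection{Storage, Computation and Communication Complexity}

\begin{itemize}
\item \emph{Resharing:} Every share in the algorithm has $m^2/k$ entries. A resharing is carried out one entry position at a time. For each position, a dealer computes at most $k$ secret symbols, draws at most $T$ masks and evaluates a polynomial at $N$ points. Receivers add the incoming symbols as they arrive. This takes $O(N)$ working memory, and $O(N^2m^2/k)$ operations per worker in addition to computing the secret symbols.

\item \emph{Secret symbols:} Contributions, the matrices $\bZ^{(n)}$ and the local products are never stored. An entry of a contribution is drawn when it is dealt. In a change of format, each secret symbol is a linear combination of at most $\ell$ entries of a stored share, so a position costs $O(k\ell)=O(N^2)$ operations. An entry of a local product is an inner product of length $m/k$ between stored shares, so a whole local product costs $O(m^3/k)$.

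\item \emph{Multiplication:} There are at most $2k/\ell$ batches, each with three resharings and one local product. A multiplication therefore costs $O((m^3+N^2m^2)/\ell)$ operations per worker and keeps $O(1)$ temporary shares.

\item \emph{Total:} The algorithm calls $O(vd^2)$ procedures. At any time a worker keeps its $\Gamma$ input shares, at most $d-1$ shares of keys $\bV_j$, shares of the two current keys $\bU_{ij}$ and $\bU_{i,j+1}$, $O(1)$ further shares, and $O(N^2)$ public scalars. This gives the bounds in Theorem~\ref{thm:scheme}. The workers exchange $O(vd^2N^2m^2/\ell)$ symbols in total.

\item \emph{Master:} If $u=T$, it interpolates one matrix. If $u<T$, it interpolates $O(vd^2)$ matrices and computes $O(vd^2)$ products of $m\times m$ matrices.
\end{itemize}

For $u=0$, a local product computation costs a worker $O(m^3/k)$ operations per matrix multiplication, compared with $O(m^3/k^2)$ on each of the at least $k^2$ workers of~\cite{NM}.

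\section{Extension}\label{sec:extension}

At the cost of more operations, the memory of a worker can be brought close to the size of its input shares.

\begin{corollary}
Let $p\in\mathbb N$ with $pk\mid m$. In Theorem~\ref{thm:scheme}, the memory bound can be replaced by
\[
\Bigl(\Gamma+O\bigl(d/p^2\bigr)\Bigr)\frac{m^2}{k}+O(N^2),
\]
while the bound on the number of operations is multiplied by $p^{d-1}$.
\end{corollary}
\begin{proof}
Divide each matrix into $p^2$ square blocks of order $m/p$. Each block of $\bY$ is a sum of at most $vp^{d-1}$ monomials of degree at most $d$ in the blocks of the inputs and their transposes. Phase 1 is unchanged. Run Phase 2 for one block of $\bY$ at a time, with matrices of order $m/p$ and independent keys. When a block of an input is needed, extract it by a change of format at level $T$.

All shares other than the input shares now have $m^2/(p^2k)$ entries. There are $O(vd^2p^{d+1})$ calls, each costing $O((m^3/p^3+N^2m^2/p^2)/\ell)$ operations. By Lemma~\ref{lem:enc}, the law of the released matrices still depends only on $\bY$, so Appendix~\ref{app:privacy} applies without change.
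\end{proof}

\section{Conclusion and Discussion}

We have determined the minimum number of workers in the model of~\cite{NM} for every function: secure computation needs no more workers than secure storage. For matrix polynomials, $k+t-1$ workers suffice even when the storage limit is enforced throughout the computation and the master colludes with $\min\{k,t\}-1$ workers.

Two questions outside that minimum remain open. First, for $t>k$ we do not know the least number of workers for a single polynomial when the reconstruction must be additive and the sharing may be nonlinear. Nonlinear sharing can help, through precomputed products in the manner of Beaver~\cite{Beaver}. For instance, on $3k+t-1$ workers source 1 can share $\bA$, a uniform $\bV$ and $\bA^\top\bV$. Once the workers open $\bB-\bV$, the result $\bA^\top(\bB-\bV)+\bA^\top\bV$ is linear in the shared data. Theorem~\ref{thm:converse}(iii) shows that no such gain over $2t-1$ is available when the same shares must serve a list of $L\ge 2t/k$ suitable polynomials. Second, our bounds on the work are in terms of the number of monomials. For $t>k$, it would be useful to have a scheme with $k+t-1$ workers whose cost is polynomial in the size of a general arithmetic circuit.

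\appendices

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

A vector of $N$ shares is \emph{valid} for a secret if it has positive probability under that secret. Write $\kappa=\kappa(\bG)$. Since $\bG$ is nonconstant, $\kappa\ge2$.

\emph{Converse.} Take any scheme and any source $\gamma$, and choose one representative from each of its $\kappa_\gamma$ classes. Suppose that some share vector is valid for two representatives. Choose values of the other inputs for which the two results differ. Fix valid shares of those inputs and fix the coins of the workers. The master then receives the same messages in both cases, which contradicts correctness. So the shares determine the representative. By privacy at the workers, the law of any $T$ shares does not depend on it. Thus the sharing of source $\gamma$ is a storage code for $\kappa_\gamma$ secrets, and $N\ge\Nst(t,Q,\kappa)$.

\emph{Achievability.} Let $N=\Nst(t,Q,\kappa)$, and identify the share alphabet with $\F^{m\times m/k}$. Each source applies the storage code to the index of the class of its input. Replacing the inputs by equivalent ones, one at a time, shows that the classes determine $\bY$. Hence $\bY=\Phi(s_1,\dots,s_N)$ for some function $\Phi$, where $s_n$ is the vector of all entries of the shares of worker $n$. Extend $\Phi$ arbitrarily to all vectors.

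Each entry of $\Phi$ is a polynomial over $\F$ in the entries of $s_1,\dots,s_N$. Apply the encoding of Section~\ref{sec:prelim}, with $1\times1$ matrices and independent keys, to each of these polynomials without its constant term. Let $\cE$ be the vector of all encoded symbols. By Lemma~\ref{lem:enc}, it determines $\bY$ and its law depends only on $\bY$. Since the encoding is affine for fixed keys,
\[
\cE=a+\sum_{n=1}^N\Lambda_n(s_n),
\]
where the vector $a$ and the linear maps $\Lambda_n$ depend only on the keys.

Worker 1 draws the keys, and then draws vectors $z_1,\dots,z_N$ uniformly subject to $\sum_nz_n=a$. It sends $(\Lambda_n,z_n)$ to worker $n$, and worker $n$ sends $\bO_n=\Lambda_n(s_n)+z_n$ to the master.

The master computes $\cE=\sum_n\bO_n$, and from it $\bY$. Given the shares and the keys, $\bO$ is uniform among the tuples with sum $\cE$. Its law therefore depends only on $\bY$. The coins of the workers and the messages between them are independent of the inputs and the shares. The shares of any $T$ workers have a law that does not depend on the inputs, because the sources encode independently. All three constraints hold, so $N^\star_{\bG}(t,k)=\Nst(t,Q,\kappa)$.

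\emph{The formula.} In a storage code we have $N>T$. Fix a set $\cS$ of $T$ workers and a value $s_\cS$ of their shares that has positive probability. By privacy, every secret has a valid vector that extends $s_\cS$. Distinct secrets have distinct extensions, so $Q^{N-T}\ge\kappa$. Thus $N\ge T+b$, where $b=\lceil\log_Q\kappa\rceil$ and $1\le b\le k$.

Conversely, $Q$ is a prime power. If $Q\ge k+T$, the field with $Q$ elements contains $T+b$ distinct points. By Lemma~\ref{lem:share}(a) and (b), a $(T,b)$-dealing of scalars from that field is a storage code for $Q^b\ge\kappa$ secrets on $T+b$ workers. This proves the theorem.\hfill$\square$

When the counting argument above is tight, it gives the following lemma.

\begin{lemma}\label{lem:tight}
Consider a storage code with $\kappa=Q^k$ and $N=k+T$. Let $|\cS|=T$, and let $s_\cS$ have positive probability. Then each secret has exactly one valid extension of $s_\cS$, and each extension of $s_\cS$ is valid for exactly one secret.
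\end{lemma}
\begin{proof}
The $Q^k$ secrets have nonempty and pairwise disjoint sets of valid extensions, and there are only $Q^k$ extensions.
\end{proof}

\emph{Proof of Remark~\ref{rem:field}.} Consider a code as in Lemma~\ref{lem:tight}, with $k\ge2$. Each coordinate lies outside some set of $T$ workers, so changing one coordinate of a valid vector gives a vector that is valid for some secret. Hence every vector is valid for some secret. By the lemma, the valid vectors of one secret form a code with $Q^T$ words, no two of which agree in $T$ positions. Its restriction to $T+2\le N$ positions has $Q^T$ words at mutual distance at least $3$. The balls of radius one around these words are disjoint, so $Q^T\bigl(1+(T+2)(Q-1)\bigr)\le Q^{T+2}$. This gives $T+2\le Q+1$, that is, $t\le Q$.\hfill$\square$

\section{Proof of Privacy in Theorem~\ref{thm:scheme}}\label{app:privacy}

Fix the inputs. The randomness of the algorithm consists of the contributions to the keys and the masks of the dealings. The dealings occur in a fixed order. The secret of each one is a function of the inputs, the contributions and the masks of earlier dealings.

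\begin{lemma}\label{lem:mask}
Let $\cS$ be a set of workers, and let $\cD$ be a set of dealings, each of level at least $|\cS|$. The shares that $\cS$ receives in $\cD$ are jointly uniform. They are independent of the collection of all contributions and all masks of dealings outside $\cD$.
\end{lemma}
\begin{proof}
Condition on that collection, and go through the dealings of $\cD$ in order. Given the masks of the earlier ones, the secret of the current dealing and all earlier shares are fixed. By Lemma~\ref{lem:share}(a), the new shares of $\cS$ are then uniform.
\end{proof}

\emph{Privacy at the workers.} Let $|\cS|\le T$. Call a dealing a \emph{key dealing} if it is part of the generation of a key, or of the conversion of a key to level $u$ in a multiplication. There are none if $u=T$. The messages of the key dealings are functions of the contributions and the masks of key dealings. They do not involve the inputs. Every other dealing has level $T$.

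Let $\cD$ consist of the dealings that are not key dealings and whose dealer is a source or a worker outside $\cS$. Then $\view_\cS$ is a fixed function of the contributions, the masks outside $\cD$, and the shares that $\cS$ receives in $\cD$. By Lemma~\ref{lem:mask}, the joint law of these variables does not depend on the inputs. So neither does the law of $\view_\cS$.

\emph{$u$-privacy.} Let $|\cS|\le u$, and fix a worker $h\notin\cS$. This time let $\cD$ consist of all dealings by sources and by workers outside $\cS$. Each has level at least $u$. Now $\view_\cS$ is a fixed function of the coins of $\cS$ and the shares that $\cS$ receives in $\cD$. By Lemma~\ref{lem:mask}, its law does not depend on the inputs, and it is independent of the contributions of the workers outside $\cS$. Every key has its own contribution of $h$ as a summand. Hence, given $\view_\cS$, the keys are independent and uniform.

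Let $\cE$ be the list of released matrices. It is $\bY$ itself if $u=T$, and the encoding if $u<T$. By the previous paragraph and Lemma~\ref{lem:enc}, the law of $(\view_\cS,\cE)$ depends on the inputs only through $\bY$.

It remains to add $\bO$. Condition on $\view_\cS$ and on all randomness except the masks that $h$ uses for its dealings of zero in the releases. These masks affect no later dealing. They enter $\view_\cS$ only through the values at the points $\alpha_n$, $n\in\cS$. So the zero-sharings of $h$ are conditionally independent, and each is uniform among the polynomials of degree less than $T$ with prescribed values at those points.

Consequently, the polynomials that the master receives are conditionally independent. Each is uniform among the $(T,k)$-sharings of the released matrix that agree with the shares released by $\cS$, and those shares are determined by $\view_\cS$. This conditional law is a function of $(\view_\cS,\cE)$ alone. Therefore the law of $(\view_\cS,\bO)$ depends on the inputs only through $\bY$. The case $\cS=\emptyset$ is privacy at the master.\hfill$\square$

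\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

An \emph{execution} consists of the inputs, a valid share vector for each source, and values of the workers' coins that have positive probability. Fix a set $\cS$ of $T$ workers, so that $|\Sc|=N-T\ge1$. The \emph{transcript} of an execution is the list of all messages between $\cS$ and $\Sc$. The view of either side determines the transcript and that side's messages to the master.

We use the following cut-and-paste property, which follows by induction on the rounds. Suppose that two executions have the same transcript. Run the workers of $\cS$ with their shares and coins from the first, and those of $\Sc$ with their shares and coins from the second. Then each side has the same view as in the execution from which it was taken. This hybrid run is an execution provided that its share vectors are valid for some inputs.

\emph{Parts (i) and (ii).} Suppose that $N\le T+u$ in (i), or that $N\le2T$ in (ii). Fix an execution $\xi_{00}$ on $(\bA,\bB)=(\mathbf 0,\mathbf 0)$. By privacy at the workers, there is an execution $\xi_{01}$ on $(\mathbf 0,\bI)$ in which $\cS$ has the same view as in $\xi_{00}$.

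There is also an execution $\xi_{10}$ on $(\bI,\mathbf 0)$ in which $\Sc$ has the same view as in $\xi_{00}$. In (ii), this follows from privacy at the workers, since $|\Sc|\le T$. In (i), it follows from $u$-privacy, since $|\Sc|\le u$ and both inputs give the result $\mathbf 0$. In that case we can choose $\xi_{10}$ so that $\bO$ is also the same as in $\xi_{00}$.

Let $\xi_{11}$ be the hybrid that takes $\cS$ from $\xi_{10}$ and $\Sc$ from $\xi_{01}$. We claim that it is an execution on $(\bI,\bB')$ for some $\bB'\ne\mathbf 0$. For either source, let $s^{ab}$ be its share vector in $\xi_{ab}$. Then
\[
s^{01}_\cS=s^{00}_\cS,\qquad s^{10}_{\Sc}=s^{00}_{\Sc},\qquad s^{11}=(s^{10}_\cS,\,s^{01}_{\Sc}).
\]
\begin{itemize}
\item Suppose that the sharing is linear. The relations above give $s^{11}=s^{10}+s^{01}-s^{00}$. By linearity this vector is valid for the input $\bI$, for both sources.
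\item Suppose that $N=k+T$. By Appendix~\ref{app:exact}, the sharing of each source is a storage code for $Q^k$ secrets, so Lemma~\ref{lem:tight} applies. For source 1, the vectors $s^{00}$ and $s^{01}$ are valid for the same input and agree on $\cS$, so they are equal. Thus $s^{11}=s^{10}$, which is valid for $\bI$. For source 2, the vectors $s^{00}$ and $s^{01}$ are valid for different inputs, so $s^{01}_{\Sc}\ne s^{00}_{\Sc}=s^{10}_{\Sc}$. Thus $s^{11}$ and $s^{10}$ are different extensions of $s^{10}_\cS$. Since $s^{10}$ is valid for $\mathbf 0$, the vector $s^{11}$ is valid for some $\bB'\ne\mathbf 0$.
\end{itemize}
This proves the claim. The correct result in $\xi_{11}$ is therefore $\bB'\ne\mathbf 0$, while in the other three executions it is $\mathbf 0$. With the same superscripts, the messages to the master satisfy
\[
\bO^{11}=(\bO^{10}_\cS,\,\bO^{01}_{\Sc}),\qquad \bO^{01}_\cS=\bO^{00}_\cS,\qquad \bO^{10}_{\Sc}=\bO^{00}_{\Sc}.
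\]
In (i) we also have $\bO^{10}_\cS=\bO^{00}_\cS$. Hence $\bO^{11}=\bO^{01}$, and the master outputs $\mathbf 0$ in $\xi_{11}$. In (ii),
\[
\sum_n\lambda_n(\bO^{11}_n)=\sum_n\lambda_n(\bO^{10}_n)+\sum_n\lambda_n(\bO^{01}_n)-\sum_n\lambda_n(\bO^{00}_n)=\mathbf 0 .
\]
In both cases correctness fails.

\emph{Part (iii).} Let $\bG(\bA,\bB)=(\bA\bB,\dots,\bA^L\bB)$, and suppose that $N\le2T$. Then privacy at the workers applies to both $\cS$ and $\Sc$. Let $\Xi$ be the set of all executions with one fixed transcript that occurs. For $\xi\in\Xi$, put $y(\xi)=\sum_{n\in\Sc}\lambda_n(\bO_n)$. We bound the number of values of $y$ from both sides.

Suppose that $\xi,\xi'\in\Xi$ give the same shares to $\Sc$. The hybrid that takes $\cS$ from $\xi$ and $\Sc$ from $\xi'$ has the same shares as $\xi$, so it is an execution on the same inputs. The messages $\bO_\cS$ are also the same as in $\xi$. Correctness now forces $y(\xi')=y(\xi)$. Hence $y$ is a function of the shares of $\Sc$, and takes at most $Q^{2(N-T)}$ values.

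Next, take any $\xi\in\Xi$ and any pair $(\bA,\bB)$. By privacy, there is an execution $\xi'$ on $(\mathbf 0,\mathbf 0)$ in which $\Sc$ has the same view as in $\xi$. There is then an execution $\xi''$ on $(\bA,\bB)$ in which $\cS$ has the same view as in $\xi'$. Both lie in $\Xi$. We have $y(\xi')=y(\xi)$, and correctness gives $y(\xi'')=y(\xi')+\bG(\bA,\bB)$. So the set of values of $y$ is closed under adding any value of $\bG$.

Choose distinct nonzero $a_1,\dots,a_L\in\F$. The matrix $(a_i^j)_{i,j\in[L]}$ is invertible, so the sums $\sum_{i=1}^L\bG(a_i\bI,\bB_i)$ range over all $L$-tuples of $m\times m$ matrices as the $\bB_i$ vary. Hence $y$ takes all $Q^{Lk}$ values. Comparing the two counts gives $N-T\ge Lk/2$.\hfill$\square$

\end{document}
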